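\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\mathrm{d}x}
\newcommand{\dy}{\mathrm{d}y}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\ds}{\mathrm{d}s}
\newcommand{\dtau}{\mathrm{d}\tau}
\newcommand{\Lip}{\mathrm{Lip}^x}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Lipschitz solutions with dynamic data: a short proof]{Lipschitz Solutions of Parabolic PDEs with Dynamic Data: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

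\begin{abstract}
We give a short, self-contained proof of the theorem of B\"ogelein, Duzaar and Treu on spatially Lipschitz solutions of
\[
\partial_tu-\Div_x\nabla_\xi f(\nabla u)=0
\]
with time-dependent Dirichlet data satisfying a bounded slope condition. The gradient bound is proved directly for an implicit Euler scheme. The barriers are quadratic polynomials, each of which uses the bounded slope condition at a single instant. The resulting bound is explicit. The proof needs neither uniform convexity of the domain, nor a global upper bound for $D^2f$, nor time regularity of the supporting slopes. A small modification covers all superlinear convex integrands.
\end{abstract}

\subjclass[2020]{35A01, 35K61, 35K86, 49J40}
\keywords{Variational solutions, bounded slope condition, barriers, implicit Euler scheme}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be bounded, open and convex, and let $f\colon\R^n\to\R$ be convex. By the Hilbert--Haar theory, the integral $\int_\Omega f(\nabla v)\,\dx$ has a Lipschitz minimizer whenever the boundary values satisfy the bounded slope condition; see \cite{Haar} and \cite[Chapter~1]{Giusti}. One minimizes under a gradient constraint, and then shows that the constraint is inactive by comparing the minimizer with affine functions and with its own translates. A lower order term calls for curved barriers. This case was treated by Stampacchia \cite{Stampacchia} on uniformly convex domains, and by Bousquet and Brasco \cite{BB} on general convex domains, for integrands that are uniformly convex only outside a ball.

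The evolutionary counterpart is the Cauchy--Dirichlet problem
\begin{equation}\label{eq:CD}
\left\{
\begin{array}{cl}
\partial_tu-\Div_x\nabla_\xi f(\nabla u)=0&\quad\mbox{in $\Omega_T=\Omega\times(0,T)$,}\\[4pt]
u=g&\quad\mbox{on $\partial_{\mathcal P}\Omega_T$,}
\end{array}
\right.
\end{equation}
where $0<T<\infty$ and $\partial_{\mathcal P}\Omega_T=(\overline\Omega\times\{0\})\cup(\partial\Omega\times(0,T))$. For time-independent $g$, Lipschitz solutions were constructed by B\"ogelein, Duzaar, Marcellini and Signoriello \cite{BDMS}. Lower order terms and time-dependent integrands were later considered in \cite{RSS} and \cite{SS}. Time-dependent $g$, for which affine barriers fail, was treated by B\"ogelein, Duzaar and Treu \cite{BDT}. Theirs is the only proof known to us, and our purpose is to give a simpler one.

\subsection{Lipschitz solutions}
We identify $g\in W^{1,\infty}(\Omega_T)$ with its Lipschitz representative on $\overline\Omega\times[0,T]$, write $v(t)=v(\cdot,t)$, and set $g_o=g(0)$. The class $\Lip_g(\Omega_T)$ consists of all $v\in L^\infty(\Omega_T)$ with bounded spatial gradient $\nabla v$ such that $v(t)=g(t)$ on $\partial\Omega$ for a.e.~$t$. If also $\partial_tv\in L^2(\Omega_T)$, we call $v$ a \emph{comparison map}. In this case $v\in C^0([0,T];L^2(\Omega))$. The following notion, which goes back to \cite{LT}, is that of \cite[Definition~1.1]{BDT}.

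\begin{definition}[Variational solution]
A function $u\in\Lip_g(\Omega_T)$ is a \emph{variational solution} of \eqref{eq:CD} if, for a.e.~$\tau\in[0,T]$ and every comparison map $v$,
\begin{align}\label{eq:VI}
\iint_{\Omega_\tau}f(\nabla u)\,\dx\dt
&\le\iint_{\Omega_\tau}\big[\partial_tv(v-u)+f(\nabla v)\big]\,\dx\dt\nonumber\\
&\quad+\tfrac12\|v(0)-g_o\|_{L^2(\Omega)}^2-\tfrac12\|(v-u)(\tau)\|_{L^2(\Omega)}^2 .
\end{align}
\end{definition}

\subsection{The main results}
We make two assumptions on the data.
\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*),topsep=7pt]
\item\label{H1} The convex integrand $f$ is locally of class $C^{1,1}$ in $\{|\xi|>1\}$, and $D^2f\ge\epsilon I$ a.e.~in this set, for some $\epsilon>0$.
\item\label{H2} We have $g\in W^{1,\infty}(\Omega_T)$, and there is $Q>0$ such that for every $(x_o,t_o)\in\partial\Omega\times[0,T]$ one can find $w^\pm\in\R^n$ with $|w^\pm|\le Q$ and
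\[
w^-\cdot(x-x_o)\le g(x,t_o)-g(x_o,t_o)\le w^+\cdot(x-x_o)\qquad\mbox{for all $x\in\partial\Omega$.}
\]
\end{enumerate}

\begin{theo}[Existence of Lipschitz solutions]\label{thm:main}
Let $\Omega$ be bounded, open and convex, and assume \textnormal{\ref{H1}} and \textnormal{\ref{H2}}. Then \eqref{eq:CD} has exactly one variational solution $u$, and
\begin{equation}\label{eq:L}
\|\nabla u\|_{L^\infty(\Omega_T)}\le L:=2+2Q+\|\nabla g\|_{L^\infty(\Omega_T)}+\frac{\diam(\Omega)}{\epsilon}\,\|\partial_tg\|_{L^\infty(\Omega_T)}.
\end{equation}
\end{theo}

This contains the main result of \cite{BDT}, Theorem~1.3 there. Indeed, assumptions (A1)--(A3) of that paper consist of \ref{H1}, \ref{H2} and three further conditions: $\Omega$ is uniformly convex, $D^2f$ is bounded outside the unit ball, and the slopes $w^\pm$ are uniformly Lipschitz in $t_o$. Moreover, $L$ is controlled by $\epsilon$, $Q$, $\diam(\Omega)$ and the Lipschitz constant of $g$, all of which enter the constant in \cite{BDT}.

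We add two complements, neither of which is used for Theorem~\ref{thm:main}. The first recovers \cite[Theorem~1.4]{BDT}.

\begin{theo}[Regularity of solutions]\label{thm:reg}
Let $f$ be convex and $g\in W^{1,\infty}(\Omega_T)$. Every variational solution has a representative on $\overline{\Omega_T}$ that is Lipschitz in $x$, $\frac12$-H\"older in $t$, and equal to $g$ on $\partial_{\mathcal P}\Omega_T$. If $f\in C^1$, it is a weak solution of \eqref{eq:CD}.
\end{theo}

\begin{theo}[Superlinear integrands]\label{thm:super}
Assume \textnormal{\ref{H2}}, and let $f$ be convex with $f(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$. Then \eqref{eq:CD} has exactly one variational solution. Its gradient is bounded in terms of $f$, $Q$, $\diam(\Omega)$ and the Lipschitz constant of $g$.
\end{theo}

The last theorem applies to the parabolic $p$-Laplacian for every $p>1$. Convexity alone would not suffice: by Theorem~\ref{thm:reg}, there is no variational solution for $f=0$ and $g(x,t)=t$.

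\subsection{Novelty and main tools}
The proof in \cite{BDT} has three stages. A gradient constrained evolution is solved for regularized data by minimizing movements and energy estimates. A second limit removes the regularization. Finally, the constraint is removed with barriers built from the conjugate $f^*$, following Cellina \cite{Cellina}. These barriers move in time, and placing them requires curvature estimates for their level sets. Three changes make most of this work unnecessary.

\emph{The barrier touches the data at one instant only.} To estimate $u(t_o)$ near $x_o\in\partial\Omega$, we need a barrier only for $t\le t_o$, and contact only at $(x_o,t_o)$. With $K=\|\partial_tg\|_\infty$ we take
\begin{equation}\label{eq:idea}
b(x)+K(t_o-t).
\end{equation}
This function lies above $g$ for $t\le t_o$ as soon as $b\ge g(t_o)$, and it is a supersolution as soon as $\Div\nabla f(\nabla b)\le-K$. Both conditions are stationary, and a quadratic polynomial satisfies them.

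\emph{The constraint is removed before the limit is taken.} Comparison is therefore needed only for Lipschitz functions of $x$. No energy estimate and no information on $\partial_tu$ is required.

\emph{The Euler scheme is solved at every time, and not only on a grid.} The approximations then have exactly the lateral values $g(t)$. Every comparison map can be inserted unchanged, $g$ need not be regularized, and one weak limit completes the proof.

The individual tools are not new. Constrained minimization and comparison with translates are the Hilbert--Haar method, used for parabolic problems in \cite{BDMS,BDT}. Bending a supporting affine function to absorb a bounded right-hand side is the elliptic technique of \cite{Stampacchia} and \cite[Section~4]{BB}, and our $b$ is a barrier of that kind. The replacement of $\partial_t$ by a backward difference quotient is classical \cite{Lions,AL}. So are the midpoint argument for uniqueness \cite{Lions,LT} and the exponential mollification in time (see, e.g., \cite{KL}). Our contribution is the reduction of the problem to these tools. Everything we use from them is proved below.

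\subsection{The barrier in a specific example}
Consider, as in \cite[\S\,1.4]{BDT}, the heat equation in the unit disc with $g(x,t)=x_1\cos t+x_2\sin t$ and $x_o=(-1,0)$. The upper barrier \eqref{eq:idea} constructed below is
\[
g(x,t_o)+6(1+x_1)-\tfrac12(1+x_1)^2+(t_o-t).
\]
It solves the heat equation, dominates $g$ for $t\le t_o$, and equals $g$ at $(x_o,t_o)$.

\section{Notation and preliminaries}

We abbreviate
\[
G:=\|\nabla g\|_{L^\infty(\Omega_T)},\qquad K:=\|\partial_tg\|_{L^\infty(\Omega_T)},\qquad D:=\diam(\Omega),
\]
and set $g(t):=g_o$ for $t<0$. On $\overline\Omega\times(-\infty,T]$, the function $g$ is then $G$-Lipschitz in $x$ and $K$-Lipschitz in $t$. We use without comment that $f$ is locally Lipschitz, that $V\mapsto\int f(V)$ is weakly lower semicontinuous on $L^2$ of a bounded set, and that the Lipschitz constant of a function on a convex open set is the $L^\infty$-norm of its gradient.

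The following mollification in time is needed only for uniqueness and regularity.

\begin{lem}\label{lem:moll}
For $m\in\Lip_g(\Omega_T)$ and $\delta>0$ let
\[
m^\delta(t):=g(t)+\tfrac1\delta\int_0^t\mathrm e^{\frac{s-t}\delta}(m-g)(s)\,\ds .
\]
Then $m^\delta$ is a comparison map with $m^\delta(0)=g_o$, and
\begin{equation}\label{eq:moll}
\partial_tm^\delta\,(m^\delta-m)\le K|m^\delta-m|\qquad\mbox{a.e.~in $\Omega_T$.}
\end{equation}
As $\delta\downarrow0$, the gradients $\nabla m^\delta$ stay uniformly bounded, and $m^\delta\to m$, $\nabla m^\delta\to\nabla m$ in $L^1(\Omega_T)$.
\end{lem}

\begin{proof}
The function $m^\delta-g$ is the convolution in time of $m-g$, extended by zero, with the approximate identity $\delta^{-1}\mathrm e^{-t/\delta}\chi_{\{t>0\}}$. This gives the boundary values, the bounds and the convergence. Differentiation yields $\partial_tm^\delta=\partial_tg-(m^\delta-m)/\delta$. Hence $\partial_tm^\delta$ is bounded and \eqref{eq:moll} holds.
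\end{proof}

\section{Uniqueness of variational solutions}

\begin{lem}\label{lem:unique}
If $f$ is convex and $g\in W^{1,\infty}(\Omega_T)$, there is at most one variational solution.
\end{lem}

\begin{proof}
Let $u_1,u_2$ be two solutions and $m:=\frac12(u_1+u_2)$. Insert $v=m^\delta$ into \eqref{eq:VI} for both, and add. We have $2f(\nabla m)\le f(\nabla u_1)+f(\nabla u_2)$ and $\frac12|u_1-u_2|^2\le|v-u_1|^2+|v-u_2|^2$. Together with \eqref{eq:moll}, this gives for a.e.~$\tau$
\[
\tfrac14\|(u_1-u_2)(\tau)\|_{L^2(\Omega)}^2
\le2\iint_{\Omega_T}\big[K|m^\delta-m|+|f(\nabla m^\delta)-f(\nabla m)|\big]\,\dx\dt .
\]
By Lemma~\ref{lem:moll}, the right-hand side tends to $0$ as $\delta\downarrow0$.
\end{proof}

\section{Existence of solutions to the constrained Euler scheme}\label{sec:scheme}

Fix $h>0$, and let $L$ be as in \eqref{eq:L}. For a bounded, open, convex set $U\subset\R^n$, let $\mathcal K(U)$ be the set of $(L+1)$-Lipschitz functions on $\overline U$.

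\begin{definition}[Euler step]
Let $z\in L^\infty(U)$. We call $u\in\mathcal K(U)$ a \emph{step from $z$ in $U$} if
\begin{equation}\label{eq:step}
\int_Uf(\nabla u)\,\dx\le\int_U\Big[f(\nabla v)+\frac{u-z}h\,(v-u)\Big]\,\dx
\end{equation}
for all $v\in\mathcal K(U)$ with $v=u$ on $\partial U$.
\end{definition}

This property is preserved by translations in $x$, and by adding the same constant to $u$ and $z$.

\begin{lem}\label{lem:step}
For $z\in L^\infty(\Omega)$ and $t\in(0,T]$ there is a step $u$ from $z$ in $\Omega$ with $u=g(t)$ on $\partial\Omega$.
\end{lem}

\begin{proof}
The set of $v\in\mathcal K(\Omega)$ with $v=g(t)$ on $\partial\Omega$ is convex and contains $g(t)$. By the Arzel\`a--Ascoli theorem and lower semicontinuity, $\int_\Omega[f(\nabla v)+\frac1{2h}|v-z|^2]\,\dx$ has a minimizer $u$ in this set. Comparing $u$ with $u+s(v-u)$, $0<s<1$, and using the convexity of $f$, we find
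\[
0\le s\int_\Omega\Big[f(\nabla v)-f(\nabla u)+\frac{u-z}h(v-u)+\frac s{2h}|v-u|^2\Big]\,\dx .
\]
Divide by $s$ and let $s\downarrow0$.
\end{proof}

\begin{lem}[Comparison principle]\label{lem:comp}
For $j=1,2$ let $u_j$ be a step from $z_j$ in $U_j$, and let $U:=U_1\cap U_2$. If $z_1\le z_2$ a.e.~in $U$ and $u_1\le u_2$ on $\partial U$, then $u_1\le u_2$ in $U$.
\end{lem}

\begin{proof}
Let $\psi:=(u_1-u_2)_+$ in $U$ and $\psi:=0$ elsewhere. This is a Lipschitz function that vanishes on $\partial U_1\cup\partial U_2$. The functions $v_1:=u_1-\psi$ and $v_2:=u_2+\psi$ arise by interchanging $u_1$ and $u_2$ on $\{\psi>0\}$, and the same holds a.e.~for their gradients. So $v_j$ is admissible in \eqref{eq:step} for $u_j$, and the terms containing $f$ cancel when the two inequalities are added. What remains is
\[
0\le\int_U\big[(u_2-z_2)-(u_1-z_1)\big]\psi\,\dx\le-\int_U\psi^2\,\dx .\qedhere
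\]
\end{proof}

We now define $u_h\colon\overline\Omega\times(-\infty,T]\to\R$. For $t\le0$ let $u_h(t):=g_o$. For $0<t\le T$ we require, recursively, that
\begin{equation}\label{eq:scheme}
\mbox{$u_h(t)$ is the step from $u_h(t-h)$ in $\Omega$ with $u_h(t)=g(t)$ on $\partial\Omega$.}
\end{equation}
This step exists by Lemma~\ref{lem:step} and is unique by Lemma~\ref{lem:comp}. By induction on $i=0,1,\dots$, Lemma~\ref{lem:comp} also gives $u_h(t)\le u_h(s)+K|t-s|$ whenever $s,t\le T$ both lie in $((i-1)h,ih]$. Thus $u_h$ is continuous on each of these time strips, and in particular measurable.

\section{Removing the gradient constraint}\label{sec:remove}

In this section we assume \ref{H1} and \ref{H2}.

\subsection{Construction of barriers}

\begin{lem}\label{lem:barrier}
For every $(x_o,t_o)\in\partial\Omega\times[0,T]$ there is an $L$-Lipschitz function $b$ on $\overline\Omega$ such that
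\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $b\ge g(t_o)$ in $\overline\Omega$ and $b(x_o)=g(x_o,t_o)$;
\item $b$ is a step in $\Omega$ from some $z\ge b+Kh$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w:=w^+$ be the slope from \ref{H2}, and let $a(x):=g(x_o,t_o)+w\cdot(x-x_o)$. Since $\Omega$ is convex, there is a unit vector $e$ such that $d(x):=e\cdot(x-x_o)$ is positive in $\Omega$. For $x\in\Omega$ we have $x-d(x)e\notin\Omega$, and therefore $\dist(x,\partial\Omega)\le d(x)\le D$. With $\lambda:=2+Q+G$ we define
\[
b:=a+\phi(d),\qquad\phi(s):=\lambda s+\frac K\epsilon\Big(Ds-\frac{s^2}2\Big).
\]
By \ref{H1}, the function $f-\frac\epsilon2|\cdot|^2$ is locally convex in $\{|\xi|>1\}$, as one sees by mollifying. For $r\ge\lambda$ we have $|w+re|\ge2$. Hence $p(r):=e\cdot\nabla f(w+re)$ is locally Lipschitz on $[\lambda,\infty)$, and $p(r)-\epsilon r$ is nondecreasing there. Since $\phi'(s)=\lambda+\frac K\epsilon(D-s)$, we obtain
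\begin{equation}\label{eq:profile}
\phi(0)=0,\qquad\lambda\le\phi'\le L-Q,\qquad(p\circ\phi')'\le-K\quad\mbox{a.e.~on $[0,D]$.}
\end{equation}
In particular, $\nabla b=w+\phi'(d)e$ has length at most $L$.

The function $g(t_o)-a$ is $(G+Q)$-Lipschitz and nonpositive on $\partial\Omega$. Thus $g(t_o)-a\le(G+Q)d\le\phi(d)$ in $\overline\Omega$, with equality at $x_o$. This is (1).

The vector field $\sigma:=\nabla f(\nabla b)$ is a Lipschitz function of $d$ alone, so that $\Div\sigma=(p\circ\phi')'(d)\le-K$ a.e.~in $\Omega$. If $v\in\mathcal K(\Omega)$ equals $b$ on $\partial\Omega$, convexity and integration by parts give
\[
\int_\Omega\big[f(\nabla v)-f(\nabla b)\big]\,\dx\ge\int_\Omega\sigma\cdot\nabla(v-b)\,\dx=-\int_\Omega(v-b)\Div\sigma\,\dx .
\]
This is (2), with $z:=b-h\Div\sigma$.
\end{proof}

\subsection{A quantitative Lipschitz bound}

We write $\Delta_hv(t):=\frac1h(v(t)-v(t-h))$.

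\begin{prop}\label{prop:lip}
For every $t\in(0,T]$ the function $u_h(t)$ is $L$-Lipschitz, and
\begin{equation}\label{eq:free}
\int_\Omega f(\nabla u_h(t))\,\dx\le\int_\Omega\big[f(\nabla v)+\Delta_hu_h(t)\,(v-u_h(t))\big]\,\dx
\end{equation}
for every Lipschitz function $v$ on $\overline\Omega$ with $v=g(t)$ on $\partial\Omega$.
\end{prop}

\begin{proof}
\textit{Step 1: The boundary estimate.} Fix $(x_o,t_o)\in\partial\Omega\times(0,T]$, and take $b$ and $z$ from Lemma~\ref{lem:barrier}. We claim that
\begin{equation}\label{eq:trap}
u_h(t)\le b+K(t_o-t)\qquad\mbox{in $\overline\Omega$, for all $t\le t_o$.}
\end{equation}
Since $g(t)\le g(t_o)+K(t_o-t)\le b+K(t_o-t)$, this holds on $\partial\Omega$, and it holds in all of $\overline\Omega$ if $t\le0$. Let $0<t\le t_o$, and suppose that \eqref{eq:trap} holds at time $t-h$. Then
\[
u_h(t-h)\le b+Kh+K(t_o-t)\le z+K(t_o-t).
\]
As $b+K(t_o-t)$ is a step from $z+K(t_o-t)$, Lemma~\ref{lem:comp} gives \eqref{eq:trap} at time $t$. The claim follows by induction.

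Taking $t=t_o$, we find $u_h(x,t_o)-u_h(x_o,t_o)\le b(x)-b(x_o)\le L|x-x_o|$. The same argument applies to $-u_h$, which solves \eqref{eq:scheme} for the integrand $f(-\xi)$ and the datum $-g$. Hence
\begin{equation}\label{eq:bdry}
|u_h(x,t)-u_h(x_o,t)|\le L|x-x_o|\qquad\mbox{for $x\in\overline\Omega$, $x_o\in\partial\Omega$, $0<t\le T$.}
\end{equation}

\textit{Step 2: The interior estimate.} Let $y\in\R^n$ be such that $U:=(\Omega-y)\cap\Omega$ is nonempty. We claim that
\[
u_h(\cdot+y,t)\le u_h(t)+L|y|\qquad\mbox{in $U$, for all $t\le T$.}
\]
For $t\le0$ this holds because $G\le L$. For $t>0$ the two sides are steps, in $\Omega-y$ and in $\Omega$ respectively, from their values at time $t-h$. If $x\in\partial U$, then $x$ and $x+y$ lie in $\overline\Omega$ and one of them lies in $\partial\Omega$. So the inequality holds on $\partial U$ by \eqref{eq:bdry}. Lemma~\ref{lem:comp} and induction prove the claim. As $y$ was arbitrary, $u_h(t)$ is $L$-Lipschitz.

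\textit{Step 3: Proof of \eqref{eq:free}.} By Step~2, the function $u_h(t)+s(v-u_h(t))$ belongs to $\mathcal K(\Omega)$ for small $s>0$. Insert it into \eqref{eq:step}, use the convexity of $f$, and divide by $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Uniqueness is Lemma~\ref{lem:unique}. By Proposition~\ref{prop:lip}, we have $|\nabla u_h|\le L$ and $|u_h|\le\|g\|_\infty+LD$. Along a sequence $h\downarrow0$, therefore, $u_h-g$ converges weakly in $L^2(0,T;W_0^{1,2}(\Omega))$ to some $u-g$. The limit $u$ obeys the same two bounds. Thus $u\in\Lip_g(\Omega_T)$ and \eqref{eq:L} holds. It remains to verify \eqref{eq:VI}.

Let $v$ be a comparison map, extended by $v(t):=v(0)$ for $t<0$. Set
\begin{align*}
E_h(t)&:=\tfrac12\|(v-u_h)(t)\|_{L^2(\Omega)}^2,\\
R_h(\tau)&:=\iint_{\Omega_\tau}\big[\Delta_hv\,(v-u_h)+f(\nabla v)-f(\nabla u_h)\big]\,\dx\dt .
\end{align*}
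Define $E$ and $R$ in the same way, with $u$ and $\partial_tv$ in place of $u_h$ and $\Delta_hv$. For $t\le0$ we have $E_h(t)=E_o:=\frac12\|v(0)-g_o\|^2_{L^2(\Omega)}$. In this notation, \eqref{eq:VI} reads $E(\tau)\le E_o+R(\tau)$.

The inequality $\alpha(\alpha-\beta)\ge\frac12(\alpha^2-\beta^2)$, applied to the values of $v-u_h$ at times $t$ and $t-h$, gives
\[
\Delta_hu_h\,(v-u_h)\le\Delta_hv\,(v-u_h)-\tfrac12\Delta_h\big(|v-u_h|^2\big).
\]
For a.e.~$t$ we may insert $v(t)$ into \eqref{eq:free}. Integration over $(0,\tau)$ then yields
\begin{equation}\label{eq:discrete}
\frac1h\int_{\tau-h}^\tau E_h\,\dt\le E_o+R_h(\tau)\qquad\mbox{for all $\tau\in(0,T]$.}
\end{equation}
Since $\Delta_hv\to\partial_tv$ strongly in $L^2(\Omega_T)$, the functions $R_h$ are uniformly bounded, and lower semicontinuity gives $\limsup_{h\downarrow0}R_h(\tau)\le R(\tau)$ for every $\tau$. Now integrate \eqref{eq:discrete} over an interval $(\tau_1,\tau_2)\subset(0,T)$. As the $E_h$ are uniformly bounded, the left-hand side becomes $\int_{\tau_1}^{\tau_2}E_h\,\dt+O(h)$. Weak lower semicontinuity on the left and Fatou's lemma on the right lead to
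\[
\int_{\tau_1}^{\tau_2}E\,\dtau\le\int_{\tau_1}^{\tau_2}(E_o+R)\,\dtau .
\]
Hence $E(\tau)\le E_o+R(\tau)$ at every Lebesgue point $\tau$ of $u\colon(0,T)\to L^2(\Omega)$. These points form a set of full measure that does not depend on $v$. This proves Theorem~\ref{thm:main}.\qed

\section{Regularity of solutions and proof of Theorem~\ref{thm:reg}}

Let $u$ be a variational solution. In this section $L$ denotes any bound for $|\nabla u|$, and $M$ is the Lipschitz constant of $f$ on $\{|\xi|\le L+1\}$. For $\varphi\in C_c^\infty(\Omega_T)$ we insert $v=u^\delta+\varphi$ into \eqref{eq:VI}, drop the last term, and let $\tau\uparrow T$. Integration by parts in time shows that
\[
\iint_{\Omega_T}\partial_tv(v-u)\,\dx\dt=\iint_{\Omega_T}\big[\partial_tu^\delta(u^\delta-u)-u\,\partial_t\varphi\big]\,\dx\dt .
\]
Letting $\delta\downarrow0$ and using Lemma~\ref{lem:moll}, we obtain
\[
\iint_{\Omega_T}u\,\partial_t\varphi\,\dx\dt\le\iint_{\Omega_T}\big[f(\nabla u+\nabla\varphi)-f(\nabla u)\big]\,\dx\dt .
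\]
Replace $\varphi$ by $\pm s\varphi$, divide by $s$, and let $s\downarrow0$. If $f\in C^1$, the result is the weak form of the equation in \eqref{eq:CD}. For any convex $f$ we get
\begin{equation}\label{eq:dual}
\bigg|\iint_{\Omega_T}u\,\partial_t\varphi\,\dx\dt\bigg|\le M\iint_{\Omega_T}|\nabla\varphi|\,\dx\dt .
\end{equation}

Fix a nonnegative $\eta\in C_c^\infty(\Omega)$ with integral $1$. For $x\in\Omega$ and $0<r\le1$, the function $\eta_{x,r}(y):=r^{-n}\eta\big(x+\frac{y-x}r\big)$ has integral $1$. By convexity it is compactly supported in $\Omega$, within distance $rD$ of $x$. By \eqref{eq:dual}, the weak derivative of $t\mapsto\int_\Omega u(t)\eta_{x,r}\,\dy$ is bounded by $M\|\nabla\eta\|_{L^1}/r$. If $s\ne t$ are Lebesgue points of $u\colon(0,T)\to L^2(\Omega)$, then $u(s)$ and $u(t)$ are $L$-Lipschitz, and so
\[
|u(x,t)-u(x,s)|\le2LDr+M\|\nabla\eta\|_{L^1}\frac{|t-s|}r .
\]
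The choice $r=\sqrt{|t-s|/T}$ gives the H\"older estimate. Thus $u$ has the asserted continuous representative, and it equals $g$ on the lateral boundary. Finally, \eqref{eq:VI} with $v=g$ gives $\|(g-u)(\tau)\|_{L^2(\Omega)}^2=O(\tau)$, so that $u(0)=g_o$.\qed

\section{Superlinear integrands and proof of Theorem~\ref{thm:super}}

Assumption \ref{H1} was used only to obtain \eqref{eq:profile} and the Lipschitz continuity of $\sigma$. We now obtain both by smoothing $f$ and solving $(p\circ\phi')'=-K$ exactly. This is a one-dimensional form of Cellina's construction \cite{Cellina}.

For $0<h\le1$ let $f_h:=f*\varrho_h+h|\cdot|^2$, where $\varrho_h$ is a standard even mollifier. These functions are smooth, convex, and locally bounded uniformly in $h$. They converge to $f$ locally uniformly, and $f_h\ge f$ by Jensen's inequality. For $|w|\le Q$ and $|e|=1$, the function $p(r):=e\cdot\nabla f_h(w+re)$ satisfies $p'\ge2h$, so it is an increasing diffeomorphism of $\R$. With $\lambda=2+Q+G$ as before, convexity gives, for $r>0$,
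\[
p(\lambda)\le f_h\big(w+(\lambda+1)e\big)-f_h(w+\lambda e),\qquad p(r)\ge\frac{f(w+re)-f_h(w)}r .
\]
Since $f$ is superlinear, there is $\Lambda\ge\lambda$, depending only on $f$, $Q$, $G$ and $KD$, such that $p(\Lambda)\ge p(\lambda)+KD$ for all such $h$, $w$ and $e$. The same $\Lambda$ serves for $f_h(-\xi)$, which corresponds to replacing $(w,e)$ by $(-w,-e)$. Set
\[
L:=Q+\Lambda,\qquad\phi(s):=\int_0^sp^{-1}\big(p(\lambda)+K(D-s')\big)\,\ds' .
\]
Then $\phi$ is smooth and satisfies \eqref{eq:profile}.

We run the scheme \eqref{eq:scheme} with this $L$ and with $f_h$ in place of $f$. Lemma~\ref{lem:barrier} and Proposition~\ref{prop:lip} hold with the same proofs. In \S\,\ref{sec:proof} the gradients of $u_h$ and $v$ are bounded independently of $h$. Hence replacing $f_h$ by $f$ changes $R_h$ by an amount that tends to zero uniformly in $\tau$, and the passage to the limit is unchanged. Uniqueness is again Lemma~\ref{lem:unique}.\qed

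\end{document}
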